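\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\om{\omega}
\def\e{\varepsilon}
\def\k{\kappa}
\def\s{\sigma}
\def\la{\langle}
\def\ra{\rangle}
\def\lla{\langle\!\langle}
\def\rra{\rangle\!\rangle}
\def\rmo{\sqrt{-1}\,}
\def\Ds{D''^{\star}}
\def\ct{\mathbin{\lrcorner}}
\def\LL{{\mathcal L}}

\begin{document}

\title[Extension of cohomology classes: a short proof]
{A short proof of the extension with estimates of cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Koziarz's $L^2$ extension theorem for Dolbeault classes on a
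smooth compact hypersurface of a weakly pseudoconvex K\"ahler manifold. The extension
is obtained on the whole manifold and the constant is absolute.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a K\"ahler manifold, $Y\subset X$ a smooth hypersurface and $L$ a Hermitian
line bundle on $X$. This note is about the following

\medskip

\noindent{\bf Problem.} {\it Given a smooth $D''$-closed $(0,q)$-form $f$ on $Y$ with
values in $K_X\otimes L$, is there a smooth $D''$-closed form $F$ on $X$ whose
restriction to $Y$ is cohomologous to $f$, and whose $L^2$ norm is controlled by that
of $f$?}

\medskip

For $q=0$, the answer is the theorem of T.~Ohsawa and K.~Takegoshi~\cite{OT}, as
generalized by L.~Manivel~\cite{Ma}. For $q\geq1$, closed forms need not be smooth, and
the weights in the $L^2$ estimates are singular precisely where one wants to restrict;
J.-P.~Demailly discusses this difficulty in~\cite{De1}. V.~Koziarz~\cite{Ko} overcame it
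for compact $Y$ by converting approximate extensions into \v Cech cochains. We prove
his theorem in a slightly stronger form.

\begin{theo}\label{main}
Let $(X,\om)$ be a weakly pseudoconvex K\"ahler manifold of dimension $n$, and let $E$,
$L$ be holomorphic line bundles on $X$ with smooth Hermitian metrics. Let
$s\in H^0(X,E)$ have a compact zero set $Y$, along which $ds$ does not vanish. Suppose
that, for some $\alpha\geq1$, we have on $X$
\begin{eqnarray}
&&\rmo\Theta(L)+\rmo d'd''\log|s|^2\geq0,\label{h1}\\
&&\rmo\Theta(L)+\rmo d'd''\log|s|^2\geq\alpha^{-1}\rmo\Theta(E),\label{h2}\\
&&|s|^2\leq e^{-\alpha}.\label{h3}
\end{eqnarray}
Let $0<\k\leq1$, $q\geq0$, and let $f$ be a smooth $D''$-closed $(0,q)$-form on $Y$ with
values in $K_X\otimes L$. Then there is a smooth $D''$-closed $(0,q)$-form $F$ on $X$
with values in $K_X\otimes L$ such that $[F_{|Y}]=[f]$ in $H^q(Y,K_X\otimes L)$ and
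$$\int_X\frac{|F|^2}{|s|^{2(1-\k)}}\,dV_\om\leq
\frac{9\pi}{\k}\int_Y\frac{|f|^2}{|ds|^2}\,dV_{Y,\om}.$$
\end{theo}

Theorem~1.1 of~\cite{Ko} has the same hypotheses. It provides $F$ on a relatively
compact open set $\Omega\supset Y$, with a constant depending on $\Omega$, $E$, $L$ and
$q$, so it follows by restriction. The constant $9\pi$ is not sharp.

\bigskip

The closest earlier proof is that of B.~Berndtsson~\cite{Be2}. It treats compact $X$ and
$\k=1$, with an absolute constant and weaker curvature conditions, and it extends the
form $f$ itself. J.~McNeal and D.~Varolin~\cite{MV} extend forms on Stein manifolds, and
J.~Chen and S.~Rao~\cite{CR} do so on weakly pseudoconvex ones under strict positivity.
On holomorphically convex manifolds, C.~Qing, X.~Zhou and L.~Zhu~\cite{QZZ} extend
classes by $L^2$ forms, with singular metrics and an optimal estimate; they also announce
a theorem for smooth forms in the weakly pseudoconvex case. The very short recent proof
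of B.-Y.~Chen~\cite{Ch} concerns $q=0$ and domains in $\C^n$.

\bigskip

As in \cite{Am}, \cite{Be1} and \cite{Be2}, we solve $D''U=R(f)$, where $R(f)$ is the
residue current of $f/s$, and we take $sU$ as the extension. The a priori inequality
(Lemma~\ref{trace}) is essentially Berndtsson's. He points out in~\cite{Be2} that the
integrable weight $|s|^{-2\k}$, $\k<1$, gives the true dual formulation of this equation,
but he sets it aside because of the regularity problem. He works instead with the test
forms $u$ such that $\Ds u$ vanishes on $Y$, proves that a minimizer is harmonic across
$Y$, and identifies its class by extending dual forms from $Y$.

We keep the integrable weight, and two observations then shorten the proof. First,
\emph{no regularity of $U$ is needed}. One can approximate $sU$ in the weighted norm by
smooth closed forms $F_m$ in a single cohomology class. Since the weight is integrable,
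$F_m/s\to U$ as currents, and applying $D''$ gives $F_{m|Y}\to f$ weakly. Thus one
approximation yields the smoothness, the estimate and the class on $Y$. Second,
\emph{the inequality is needed only for compactly supported smooth forms}. The
Hahn--Banach theorem solves the equation up to an error which is harmonic, hence smooth,
and the cut-off argument of Gaffney and Andreotti--Vesentini (see~\cite{AV}) removes this
error. So we need no projection of test forms onto ${\rm Ker}\,D''$, no complete metric,
no approximately closed extension of $f$ and no estimate on cochains.

\bigskip

Since $F$ is defined on all of $X$, we obtain directly the qualitative statement
of~\cite{Ko}:

\begin{coro}
Under the hypotheses of Theorem~\ref{main}, every class in $H^q(Y,K_X\otimes L)$,
$q\geq0$, is the restriction of a class in $H^q(X,K_X\otimes L)$.
\end{coro}

\section{Preliminary material}

Put $M=L\otimes E^{-1}$. Outside $Y$, the left-hand side of (\ref{h1}) and (\ref{h2}) is
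$\rmo\Theta(M)$. By continuity, we have on all of $X$
\begin{equation}\label{hyp}
\rmo\Theta(M)\geq0,\qquad \alpha\,\rmo\Theta(M)\geq\rmo\Theta(E),\qquad
-\log|s|^2\geq\alpha .
\end{equation}

We identify $(0,p)$-forms with values in $K_X\otimes L$ with $(n,p)$-forms with values in
$L$. If $\om=\rmo\sum\zeta_j\wedge\bar\zeta_j$ at a point, the forms
$\zeta_I\wedge\bar\zeta_J$ are orthonormal there. We write $dV=\om^n/n!$ and
$dV_Y=\om^{n-1}/(n-1)!$. The $L^2$ norm is $\|\cdot\|$, and $\lla\cdot,\cdot\rra$ is the
$L^2$ product, or the corresponding pairing of a current with a \emph{test form} (a
smooth form with compact support). The operator $\Ds$ is the formal adjoint of $D''$, and
all derivatives are taken in the sense of currents. The adjoint of $\xi\wedge\cdot$ is
denoted by $\xi\ct\cdot$.

For a test form $u$ of type $(n,p)$ and a real $(1,1)$-current $\gamma$, set
$$Q_u(\gamma)=\int_X\la[\gamma,\Lambda_\om]u,u\ra\,dV .$$
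If $\xi$ has type $(1,0)$, then
$\la[\rmo\xi\wedge\bar\xi,\Lambda_\om]u,u\ra=|\bar\xi\ct u|^2$ pointwise. In particular
$Q_u(\gamma)\geq0$ when $\gamma\geq0$.

We use the following textbook facts. See \cite[Chapters VII, VI and IV]{De2} for (a), (b)
and (d), and \cite[Theorem 4.4.2]{Ho} for (c).

\begin{prop}\label{facts}
Let $H$ be a holomorphic line bundle with a smooth Hermitian metric on a K\"ahler
manifold of dimension $n$.
\begin{enumerate}[{\rm (}a{\rm )}]
\item {\rm (Bochner--Kodaira--Nakano)} Every $H$-valued test form $u$ of type $(n,p)$
satisfies $Q_u(\rmo\Theta(H))\leq\|D''u\|^2+\|\Ds u\|^2$.
\item {\rm (Weyl, Hodge)} An $H$-valued current killed by $D''$ and $\Ds$ is a smooth
form. If the manifold is compact, a smooth $D''$-closed form which is orthogonal to all
harmonic forms is $D''$-exact.
\item {\rm (H\"ormander)} If $\varphi$ is plurisubharmonic on a ball $B\subset\C^n$ and
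$p\geq1$, every $d''$-closed $(n,p)$-form in $L^2(B,e^{-\varphi})$ equals $d''v$ for some
$v\in L^2(B,e^{-\varphi})$.
\item {\rm (De Rham--Weil)} A morphism between two fine resolutions of a sheaf, inducing
the identity on that sheaf, gives an isomorphism between the cohomologies of their global
sections.
\end{enumerate}
\end{prop}

Finally, we recall the residue current. Near a point of $Y$, write $s=z_1e$, where $z_1$
is a coordinate and $e$ is a holomorphic frame of $E$. Along $Y$, put $\nu=dz_1/|dz_1|$
and $\beta=|dz_1|^{-2}d\bar z_1\otimes e^{-1}$. Then $\beta$ is globally defined,
$|\beta|=1/|ds|$, and $\nu$ is defined up to a factor of modulus one. If $\delta_Y$
denotes the measure $dV_Y$, the identity $\partial z^{-1}/\partial\bar z=\pi\delta_0$ on
$\C$ gives
$$D''(1/s)=2\pi\beta\,\delta_Y,\qquad
\rmo d'd''\log|s|^2+\rmo\Theta(E)=2\pi[Y]=2\pi\rmo\nu\wedge\bar\nu\,\delta_Y .$$
Let $g$ be a smooth $(0,p)$-form on $Y$ with values in $K_X\otimes L$, and let
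$\widetilde g$ be any smooth form on $X$ with $\widetilde g_{|Y}=g$. Along $Y$, the
product $\beta\wedge\widetilde g$ depends only on $g$, so we write it $\beta\wedge g$. We
have $\la\beta\wedge g,\beta\wedge g'\ra=\la g,g'\ra/|ds|^2$. Define the $M$-valued
$(n,p+1)$-current $R(g)=D''(1/s)\wedge\widetilde g$, so that
\begin{equation}\label{res}
\lla R(g),u\rra=2\pi\int_Y\la\beta\wedge g,u\ra\,dV_Y .
\end{equation}
It satisfies $sR(g)=0$ and, by the Leibniz rule,
\begin{equation}\label{leib}
D''R(g)=-R(D''g),\qquad D''(\widetilde g/s)=R(g)+s^{-1}D''\widetilde g .
\end{equation}

\section{Proof of the theorem}

Until the last paragraph we assume $0<\k<1$. Then both $|s|^{-2\k}$ and
$\rho:=|s|^{2\k-2}$ are locally integrable. We put
$$I=\int_Y\frac{|f|^2}{|ds|^2}\,dV_Y,\qquad N=(8\pi I/\k)^{1/2}.$$

\subsection{The a priori inequality}

\begin{lemma}\label{trace}
For any K\"ahler metric on $X$ and any $M$-valued test form $u$ of type $(n,q+1)$,
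$$\int_Y|\bar\nu\ct u|^2\,dV_Y\leq
\frac{2}{\pi\k}\int_X\frac{|\Ds u|^2+|D''u|^2}{|s|^{2\k}}\,dV .$$
\end{lemma}

\begin{proof}
We first derive the twisted inequality of~\cite{OT}, as in \cite{Mc} and \cite{Si}. Let
$\eta>0$ be smooth, and apply Proposition~\ref{facts}~(a) to $M$ with its metric
multiplied by $\eta$. The curvature becomes $\rmo\Theta(M)-\rmo d'd''\log\eta$, and
$\Ds u$ becomes $\Ds u-\eta^{-1}d''\eta\ct u$. After expanding, the term
$\eta^{-1}|d''\eta\ct u|^2$ cancels from both sides, leaving
\begin{multline}\label{twist}
Q_u\bigl(\eta\rmo\Theta(M)-\rmo d'd''\eta\bigr)\\
\leq\int_X\eta\,\bigl(|\Ds u|^2+|D''u|^2\bigr)dV
-2\,{\rm Re}\int_X\la\Ds u,d''\eta\ct u\ra\,dV .
\end{multline}
As $u$ is a fixed test form, both sides are continuous linear functions of the
distribution $\eta$. By approximation, (\ref{twist}) holds for every locally integrable
$\eta\geq0$. We choose
$$\eta=\s+1-r,\qquad\hbox{where}\quad \s=-\k\log|s|^2\geq\k\alpha,\quad
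r=e^{-\s}=|s|^{2\k}.$$
The currents $d''\s$, $d''r$ and $d'd''r$ have locally integrable coefficients, so
$d''\eta=(1+r)\,d''\s$ and
$$-\rmo d'd''\eta=2\pi\k[Y]+r\rmo d'\s\wedge d''\s-(1+r)\k\rmo\Theta(E).$$
From $e^\s\geq1+\s$ we get $1-r\geq r\s$, so $\eta\geq(1+r)\s\geq(1+r)\k\alpha$. By
(\ref{hyp}), it follows that $\eta\rmo\Theta(M)\geq(1+r)\k\rmo\Theta(E)$. The left-hand
side of (\ref{twist}) is therefore at least
$$2\pi\k\int_Y|\bar\nu\ct u|^2\,dV_Y+\int_Xr\,|d''\s\ct u|^2\,dV .$$
The last integral is finite because $r|d''\s|^2=O(\rho)$ locally. On the right-hand side,
we use
$$2\,|\la\Ds u,d''\eta\ct u\ra|\leq r\,|d''\s\ct u|^2+r^{-1}(1+r)^2|\Ds u|^2$$
and cancel that integral. The lemma follows, since
$$\eta+r^{-1}(1+r)^2=3+\s+e^\s\leq4e^\s=4|s|^{-2\k}.\qedhere$$
\end{proof}

\subsection{Construction of a weak solution}

\begin{prop}\label{weak}
There is an $M$-valued $(n,q)$-form $U$ on $X$, with locally integrable coefficients,
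such that
$$D''U=R(f)\qquad\hbox{and}\qquad\int_X|s|^{2\k}|U|^2\,dV\leq N^2 .$$
\end{prop}

\begin{proof}
Let $\psi$ be a smooth plurisubharmonic exhaustion of $X$, and let $j\geq1$ be an integer
so large that $Y\subset X_j:=\{\psi<j\}$. Fix a smooth convex function $\chi$ on $\R$
with $\chi=0$ on $(-\infty,0]$ and $\chi''\geq1$ on $[1,2]$. Fix also a smooth real
function $\theta$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,+\infty)$. For $A_j>0$,
set
$$\om_j=\om+A_j\rmo d'd''\chi(\psi-j),\qquad\theta_j=\theta(\psi-j).$$
Then $\om_j$ is K\"ahler, $\theta_j$ has compact support, and on $X_j$ we have
$\om_j=\om$ and $\theta_j=1$. The support of $d''\theta_j$ lies in the compact set
$\{j+1\leq\psi\leq j+2\}$, on which $s\neq0$ and $|d''\psi|^2_{\om_j}\leq1/A_j$. So we
can choose $A_j$ such that
\begin{equation}\label{cut}
|d''\theta_j|_{\om_j}\leq|s|^\k/j\qquad\hbox{on }X.
\end{equation}

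We now compute norms and adjoints with $\om_j$; this does not change $I$. By (\ref{res}),
the Cauchy--Schwarz inequality and Lemma~\ref{trace}, every test form $u$ satisfies
$$|\lla R(f),u\rra|^2\leq4\pi^2I\int_Y|\bar\nu\ct u|^2\,dV_Y\leq
N^2\Bigl(\bigl\||s|^{-\k}\Ds u\bigr\|^2+\bigl\||s|^{-\k}D''u\bigr\|^2\Bigr).$$
The Hahn--Banach theorem gives forms $U_j$ and $V_j$, of types $(n,q)$ and $(n,q+2)$,
such that
$$\lla R(f),u\rra=\lla U_j,\Ds u\rra+\lla V_j,D''u\rra,\qquad
\bigl\||s|^\k U_j\bigr\|^2+\bigl\||s|^\k V_j\bigr\|^2\leq N^2 .$$
They are locally integrable, because $|s|^{-2\k}$ is. Thus
\begin{equation}\label{error}
R(f)=D''U_j+h_j,\qquad\hbox{where }h_j:=\Ds V_j .
\end{equation}
Clearly $\Ds h_j=0$. Also $D''h_j=D''R(f)=0$ by (\ref{leib}), since $f$ is closed. So
$h_j$ is smooth by Proposition~\ref{facts}~(b), and $\theta_j^2h_j$ is a test form. Using
(\ref{cut}), we find
$$\|\theta_jh_j\|^2=\lla V_j,D''(\theta_j^2h_j)\rra
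=2\,\lla V_j,d''\theta_j\wedge\theta_jh_j\rra\leq\frac{2N}{j}\,\|\theta_jh_j\| .$$
Hence the $L^2$ norm of $h_j$ on $X_j$ is at most $2N/j$.

We return to the metric $\om$. The forms ${\bf 1}_{X_j}U_j$ have norm at most $N$ in
$L^2(X,|s|^{2\k}dV)$, so a subsequence converges weakly to some $U$ of norm at most $N$.
As $|s|^{-2\k}$ is locally integrable, $U$ is locally integrable and the convergence also
holds in the sense of currents. Letting $j\to\infty$ in (\ref{error}) gives $D''U=R(f)$.
\end{proof}

\subsection{Regularization within a cohomology class}

The next lemma uses no curvature hypothesis. It combines the resolution from the usual
proof of Nadel's vanishing theorem (see \cite[Chapter 5]{De3}) with Friedrichs'
mollifiers.

\begin{lemma}\label{smooth}
Let $G\in L^2(X,\rho\,dV)$ be a $D''$-closed $(n,q)$-form with values in $L$. There are
smooth $D''$-closed forms $F_m$, $m\geq1$, all in the same class of
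$H^q(X,K_X\otimes L)$, which converge to $G$ in $L^2(X,\rho\,dV)$.
\end{lemma}

\begin{proof}
If $q=0$, then $G$ is holomorphic and we take $F_m=G$. Let $q\geq1$. We use charts on
which $L$ is trivial and $\rho$ is comparable either to $1$ or to $w=|z_1|^{2\k-2}$. Note
that $-\log w$ is plurisubharmonic.

Let $\LL^p$ be the sheaf of $L$-valued $(n,p)$-forms $v$ such that $v$ and $D''v$ are
locally in $L^2(\rho\,dV)$. It is fine, and it contains the smooth forms because $\rho$
is locally integrable. By Proposition~\ref{facts}~(c), $(\LL^\bullet,D'')$ is a
resolution of ${\mathcal O}(K_X\otimes L)$. Proposition~\ref{facts}~(d), applied to the
inclusion of the smooth Dolbeault complex in $\LL^\bullet$, gives
$$G=F_0+D''v,\qquad F_0\hbox{ smooth and closed},\quad v\in\Gamma(X,\LL^{q-1}).$$

Let $k_\e$ be a standard radial mollifier on $\C^n$, supported in the ball of radius
$\e$. Then $k_\e*w\leq Cw$ with $C$ independent of $\e$. Indeed, where $|z_1|\geq2\e$ we
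have $k_\e*w\leq4w$, and where $|z_1|<2\e$ we have
$$k_\e*w\leq C_1\e^{-2}\int_{\{t\in\C,\ |t|<3\e\}}|t|^{2\k-2}\,d\lambda(t)
=C_2\,\e^{2\k-2}\leq4C_2\,w .$$
Consequently, for $a\in L^2(\C^n,w)$,
$$\int|k_\e*a|^2w\leq\int(k_\e*|a|^2)\,w=\int|a|^2(k_\e*w)\leq C\int|a|^2w .$$
Continuous functions with compact support are dense in $L^2(\C^n,w)$, so $k_\e*a\to a$ in
this space. The same is of course true for the weight $1$.

By a partition of unity, write $v=\sum_{i\geq1}v_i$, where the
$v_i\in\Gamma(X,\LL^{q-1})$ have compact supports in a locally finite family of charts.
In each chart, convolution commutes with $D''$. So there is a test form $v_{i,m}$ in the
$i$-th chart such that $D''(v_{i,m}-v_i)$ has norm at most $2^{-i}/m$ in
$L^2(X,\rho\,dV)$. The form $F_m=F_0+D''\sum_iv_{i,m}$ is smooth, cohomologous to $F_0$,
and at distance at most $1/m$ from $G$.
\end{proof}

\subsection{Passing to the limit to identify the class}

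We may assume $I>0$, since otherwise $F=0$ will do. Let $U$ be given by
Proposition~\ref{weak} and put $G=sU$. Then $D''G=sR(f)=0$ and
$\int_X|G|^2\rho\,dV\leq N^2$. Let $F_m$ be given by Lemma~\ref{smooth}, so that
\begin{equation}\label{limit}
\lim_{m\to\infty}\int_X\frac{|F_m|^2}{|s|^{2(1-\k)}}\,dV\leq\frac{8\pi}{\k}\,I .
\end{equation}
The forms $F_m/s$ converge to $U$ in $L^2(X,|s|^{2\k}dV)$, hence as currents. By
(\ref{leib}),
$$R(F_{m|Y})=D''(F_m/s)\longrightarrow D''U=R(f).$$
Let $\phi$ be a harmonic $(0,q)$-form on $Y$ with values in $K_X\otimes L$. Pair these
currents with a test form equal to $|ds|^2\beta\wedge\phi$ at the points of $Y$. By
(\ref{res}),
$$\int_Y\la F_{m|Y}-f,\phi\ra\,dV_Y\longrightarrow0 .$$
This integral does not depend on $m$, because the $F_{m|Y}$ are cohomologous to one
another. So it vanishes, and Proposition~\ref{facts}~(b) gives $[F_{m|Y}]=[f]$ for every
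$m$. In view of (\ref{limit}), $F=F_m$ satisfies the theorem when $m$ is large.

Finally, if $\k=1$, we use the forms $F_m$ constructed for the exponent $9/10$. Since
$|s|\leq1$, (\ref{limit}) gives
$\limsup_m\int_X|F_m|^2\,dV\leq\frac{80}{9}\pi I<9\pi I$, and again a large $m$ will
do.\qed

\end{document}
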